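\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem*{theoA}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\mathsf G}
\newcommand{\Ba}{\mathsf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\title{A complete criterion for the integrality of hypergeometric mirror maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
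For every generalized hypergeometric series $F$ with rational parameters, we
determine, up to a finite set, the primes $p$ at which
$q(z)=z\exp(G(z)/F(z))$ has $p$-integral coefficients. Unlike the criteria of
Delaygue and of Delaygue--Rivoal--Roques, ours does not assume that $F$ is
integral or that its differential equation is irreducible. We deduce the list
of all irreducible cases in which $q$ is integral after rescaling: Delaygue's
factorial ratios, $24$ Gauss series found by Roques, and exactly $24$ further
series of type ${}_4F_3$. In these last cases no rescaling makes $F$ integral.
We also show that the exceptional primes cannot be bounded in terms of the
denominators of the parameters.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Mirror maps}

By a \emph{pair} $\m=(\boldsymbol\alpha;\boldsymbol\beta)$ we mean two finite
multisets of elements of $\Q\setminus\Z_{\le0}$, common entries being
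cancelled. Let $m_\gamma$ be the multiplicity of $\gamma$ in
$\boldsymbol\alpha$ minus its multiplicity in $\boldsymbol\beta$. The
\emph{parameters} are the $\gamma$ with $m_\gamma\ne0$, and $d$ denotes a
common denominator for them. Put
\[
Q(n):=\prod_\gamma(\gamma)_n^{m_\gamma},\qquad
h(n):=\sum_\gamma\sum_{i=0}^{n-1}\frac{m_\gamma}{\gamma+i},
\]
\[
F:=\sum_{n\ge0}Q(n)z^n,\qquad G:=\sum_{n\ge1}Q(n)h(n)z^n,\qquad
\tau:=\frac GF=\sum_{n\ge1}\tau_nz^n,\qquad q:=ze^{\tau}.
\]
We add the subscript $\m$ when necessary. The series $q$ is the
\emph{canonical coordinate}. Its compositional inverse, the \emph{mirror map},
has the same integrality properties. Since
$h(n+1)-h(n)=\sum m_\gamma/(n+\gamma)$, we have $\tau=0$ only for the empty
pair. A series $f$ is \emph{$p$-integral} if $f\in\Z_p[[z]]$, and
\emph{$N$-integral} if $f(Nz)\in\Z[[z]]$ for some integer $N\ge1$.

A pair is \emph{balanced} if $\boldsymbol\alpha$ and $\boldsymbol\beta$ have
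the same length $r$. It is \emph{irreducible} if no difference
$\alpha_i-\beta_j$ is an integer. Two pairs are \emph{congruent} if their
multiplicities have the same sum on each class modulo $\Z$. We write
$\langle x\rangle$ for the representative of $x+\Z$ in $(0,1]$. The notations
$\m+x$ and $\langle k\m\rangle$ are understood entry by entry. The
\emph{Landau function} of $\m$ is
\[
\Delta(x):=\sum_{\gamma\le x}m_\gamma .
\]
We call $\m$ a \emph{Landau pair} if it is nonempty and balanced, its
parameters lie in $(0,1]$, and $\Delta\ge1$ on $[\gamma_{\min},1)$, where
$\gamma_{\min}$ is the smallest parameter.

A factorial ratio $\prod(e_in)!/\prod(f_jn)!$ equals $C^nQ_\m(n)$ for some
$C\in\Q_{>0}$ and some pair $\m$, which we then call \emph{factorial}. The
factorial pairs are those with $\langle k\m\rangle=\m$ for all $k$ prime to
$d$; see \cite{De}. The canonical coordinate of the ratio is
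$q_{(\mathbf e,\mathbf f)}(z)=q_\m(Cz)/C$. On $[0,1]$ we have
$\Delta(x)=\sum\lfloor e_ix\rfloor-\sum\lfloor f_jx\rfloor$. If $\mathbf e$
and $\mathbf f$ are disjoint and $M$ is their largest entry, then
$\gamma_{\min}=1/M$.

\subsection{Statement of the criterion}

Building on Dwork's congruences \cite{Dw}, Lian and Yau \cite{LY}, Zudilin
\cite{Zu}, and Krattenthaler and Rivoal \cite{KR} proved integrality for
successively larger families of factorial ratios. Delaygue then obtained a
criterion.

\begin{theoA}[Delaygue \cite{De}]
Let $\mathbf e,\mathbf f$ be disjoint sequences of positive integers. Assume
that $\sum e_i=\sum f_j$ and that the factorial ratio is an integer for every
$n$. If $\Delta\ge1$ on $[1/M,1)$, then
$q_{(\mathbf e,\mathbf f)}\in z\Z[[z]]$. Otherwise
$q_{(\mathbf e,\mathbf f)}$ is $p$-integral for only finitely many $p$.
\end{theoA}

For $\boldsymbol\beta=(1,\dots,1)$ and $0<\alpha_i<1$, Roques \cite{R1,R2}
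listed the balanced pairs whose $q$ is $N$-integral; see also Movasati and
Shokri \cite{MS}. The most general criterion in one variable is the following.

\begin{theoA}[Delaygue--Rivoal--Roques \cite{DRR}]
Let $\m$ be irreducible, and assume that $F$ is $N$-integral. Then $q$ is
$N$-integral if and only if $\m$ is balanced, its Christol functions satisfy
the analogue $H_{\boldsymbol\alpha,\boldsymbol\beta}$ of Delaygue's
inequality, and $q_\m=q_{\langle k\m\rangle}$ for all $k$ prime to $d$.
\end{theoA}

This leaves two questions open. Which parameters satisfy the identities
$q_\m=q_{\langle k\m\rangle}$? And what happens when $F$ is not assumed to be
$N$-integral? We answer both, and we do so for each large prime separately.

For rational $a,b\in(0,1]$, define the \emph{Gauss pair} and the
\emph{Bailey pair}
\[
\Ga(a,b):=(a,b\,;1,1),\qquad
\Ba(a,b):=\Big(a,\,b,\,\frac{a+b}2,\,\frac{a+b+1}2\,;\ a+b,\,a+b,\,1,\,1\Big).
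\]
The pair $\Ba(a,b)$ is irreducible exactly when $a,b<1$. It is a Landau pair
exactly when $a+b\le1$.

\begin{Definition}
A nonempty pair $\n$ is \emph{$p$-admissible} in either of the following cases.
\begin{itemize}
\item[(A)] $\n$ is a Landau pair and $\langle p\n\rangle=\n$.
\item[(B)] $\n$ is $\Ga(a,b)$ or $\Ba(a,b)$, and
$\{\langle pa\rangle,\langle pb\rangle\}$ is $\{a,b\}$ or $\{1-a,1-b\}$.
\end{itemize}
\end{Definition}

\begin{theo}\label{main}
Let $\m$ be any nonempty pair. For all but finitely many primes $p$, the
following assertions are equivalent.
\begin{itemize}
\item[$(i)$] The series $q_\m$ is $p$-integral.
\item[$(ii)$] There are a $p$-admissible pair $\n$ and a polynomial $P$ such
that $F_\m=PF_\n$ and $G_\m=PG_\n$.
\end{itemize}
If $\m$ is irreducible, they are also equivalent to
\begin{itemize}
\item[$(iii)$] The pair $\m$ is $p$-admissible.
\end{itemize}
\end{theo}

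Let $\mathcal E$ consist of the twelve unordered couples
\begin{gather*}
\{\tfrac16,\tfrac16\},\ \{\tfrac14,\tfrac14\},\ \{\tfrac13,\tfrac13\},\
\{\tfrac16,\tfrac12\},\ \{\tfrac14,\tfrac12\},\ \{\tfrac13,\tfrac12\},\\
\{\tfrac16,\tfrac13\},\ \{\tfrac16,\tfrac23\},\ \{\tfrac18,\tfrac38\},\
\{\tfrac18,\tfrac58\},\ \{\tfrac1{12},\tfrac5{12}\},\ \{\tfrac1{12},\tfrac7{12}\}
\end{gather*}
and their twelve images under $\{a,b\}\mapsto\{1-a,1-b\}$.

\begin{theo}\label{list}
Let $\m$ be nonempty and irreducible. Then $q_\m$ is $N$-integral if and only
if $\m$ is one of the following:
\begin{itemize}
\item[$(i)$] a factorial Landau pair;
\item[$(ii)$] one of the $24$ pairs $\Ga(a,b)$ with $\{a,b\}\in\mathcal E$;
\item[$(iii)$] one of the $24$ pairs $\Ba(a,b)$ with $\{a,b\}\in\mathcal E$.
\end{itemize}
In case $(iii)$, the series $F_\m$ is not $N$-integral.
\end{theo}

Factorial pairs are irreducible, and an admissible pair with parameters in
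$(0,1]$ is a Landau pair. Theorem \ref{main} therefore removes both
assumptions from Delaygue's dichotomy.

\begin{cor}
Let $\mathbf e,\mathbf f$ be any disjoint sequences of positive integers, not
both empty. Unless $\sum e_i=\sum f_j$ and $\Delta\ge1$ on $[1/M,1)$, the
series $q_{(\mathbf e,\mathbf f)}$ is $p$-integral for only finitely many $p$.
\end{cor}

For $\boldsymbol\beta=(1,\dots,1)$, Movasati and Shokri
\cite[Conjecture 1]{MS} proposed a criterion valid at every prime not dividing
$d$. One might hope for the same in Theorem \ref{main}. This fails even for
integral factorial ratios, and no lower bound on $p$ depending only on $d$
would suffice.

\begin{theo}\label{exc}
The integral factorial ratio $\binom{4n}{n}^k\binom{2n}{n}^k$, $k\ge1$, has
$M=4$, and its Landau function vanishes on $[1/3,1/2)$. Nevertheless, its
canonical coordinate is $p$-integral for every prime $p>12$ such that
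$p\equiv-1\pmod{12}$ and $p(p-1)\mid k$.
\end{theo}

\begin{Remarks}\leavevmode
\begin{itemize}
\item Cases $(i)$ and $(ii)$ of Theorem \ref{list} are the examples of
\cite{De} and \cite{R1}. Thus there are no others under the hypotheses of
\cite{DRR}. Case $(iii)$ shows that the hypothesis on $F$ cannot simply be
omitted there, because $H_{\boldsymbol\alpha,\boldsymbol\beta}$ implies it.
\item For example, take
$\Ba(\frac1{12},\frac5{12})
=(\frac1{12},\frac14,\frac5{12},\frac34;\frac12,\frac12,1,1)$.
By Lemma \ref{GB} and the classical inversion of the modular invariant $j$,
the inverse of $q(6912z)/6912$ is the Fourier expansion of $(j-1728)/j^2$. Yet
infinitely many primes occur in the denominators of $F$.
\item The polynomial $P$ is needed for reducible pairs. For
$\m=(-\frac12,-\frac12,\frac34;-\frac14,1,1)$ one has
$\n=\Ga(\frac12,\frac12)$ and $P=1-z$.
\item We do not determine the finite exceptional set of Theorem \ref{main},
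and we do not consider irrational parameters.
\end{itemize}
\end{Remarks}

\subsection{Outline of the proofs}

Section \ref{sec2} establishes a recursion which gives both Dwork's congruence
and Theorem \ref{exc}.

In Section \ref{sec3}, integrality at infinitely many primes is turned into
identities between canonical coordinates. Roques, and then \cite{DRR}, used
this principle for integral $F$. We apply it to the coefficients of $F$ of
least valuation. When that valuation is negative, a second identity appears,
between $\m$ and one of its translates. It is the source of the Bailey pairs.

Section \ref{sec4} deduces Theorems \ref{main} and \ref{list} from five lemmas
which solve these identities. The lemmas are proved in Section \ref{sec5},
mainly by monodromy.

\section{Formal congruences}\label{sec2}

For $p\nmid d$ and $\gamma\in\frac1d\Z$, let $\gamma'$ be the element of
$\frac1d\Z\cap(0,1]$ with $p\gamma'-\gamma\in\Z$. This defines a pair $\m'$. A
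prime on a symbol always refers to $\m'$, never to a derivative. The
Dieudonn\'e--Dwork lemma \cite[Lemma 5]{Zu} states that
\begin{equation}\label{DD}
q\text{ is $p$-integral}\iff \tau(z^p)-p\tau(z)\in p\Z_p[[z]].
\end{equation}

\subsection{A recursion}

Let $p>\max(d,3)$. Let $\m$ be balanced with parameters in $(0,1]$, and assume
that the Landau functions of $\m,\m',\m'',\dots$ are nonnegative. For real
$x\ge0$, put
\[
A(x,\eps):=\prod_\gamma\ \prod_{u\in\gamma+\Z,\ 0<u\le x}(u+\eps)^{m_\gamma}.
\]
Let $\cA$ be the ring of series in $\Z_p[[s]]$ whose coefficients tend to $0$.
For $p\ge5$ and $u\in\Z_p$, Morita's function $\Gamma_p(u+ps)$ belongs to the
group $\Z_p^\times+p\cA$. This follows from its functional equation and from
the expansion of $\log\Gamma_p$ on $p\Z_p$ \cite[Chap.~7, \S1]{Ro}. For
$0\le a<p$ and $y\in[0,1)$, set $y_a:=(a+y)/p$ and
\[
U_{a,y}(s):=(-1)^{\Delta(y)}\prod_\gamma
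\left(\frac{\Gamma_p(\gamma+\mathbf 1_{\gamma\le y}+a+ps)}{\Gamma_p(\gamma)}\right)^{m_\gamma}
\in\Z_p^\times+p\cA .
\]
The elements of $\gamma+\Z$ divisible by $p$ are those of $p(\gamma'+\Z)$.
Separating them from the other factors gives, for $k\in\N$,
\begin{equation}\label{Frob}
U_{0,0}(\eps)\,A(a+kp+y,p\eps)
=p^{\Delta'(y_a)}\,U_{a,y}(k+\eps)\,A'(k+y_a,\eps).
\end{equation}
By iteration, $A(x,0)\in\Z_p$ for all $x$.

For $f\in\cA$, define $F_{y,f}\in\Z_p[[z]]$, $G_{y,f}$ and $D_{y,f}$ by
\[
\sum_{n\ge0}f(n+\eps)A(n+y,\eps)z^n=F_{y,f}+\eps G_{y,f}+O(\eps^2),
\qquad D_{y,f}:=G_{y,f}-\tau F_{y,f}.
\]
These series are linear in $f$. They depend on $y$ only through the set of
parameters $\le y$. We have $F_{0,1}=F$ and $D_{0,1}=0$. Moreover
$D_{y,f}(0)\in\Z_p$, because the parameters are $p$-adic units.

Write $U_{0,0}(\eps)=1+pc\eps+\cdots$ with $c\in\Z_p$, and put
\[
f_a(s):=f(a+ps)U_{a,y}(s)\in\Z_p+p\cA,\qquad
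\phi:=c+\tau(z)-\tau'(z^p)/p .
\]
The terms of order $0$ and $1$ in $\eps$ in \eqref{Frob} yield
\begin{align}
F_{y,f}(z)&=\sum_{a=0}^{p-1}z^a\,p^{\Delta'(y_a)}F'_{y_a,f_a}(z^p),\label{recF}\\
D_{y,f}(z)+\phi(z)F_{y,f}(z)
&=\sum_{a=0}^{p-1}z^a\,p^{\Delta'(y_a)-1}D'_{y_a,f_a}(z^p).\label{recD}
\end{align}

\subsection{Dwork's congruence}

The next statement is essentially due to Dwork \cite{Dw}. We include a short
proof, in the spirit of the contraction arguments of Dwork and of Beukers and
Vlasenko \cite{BV}.

\begin{propo}\label{Dwork}
If $p>\max(d,3)$ and $\m,\m',\m'',\dots$ are all Landau pairs, then
$\tau'(z^p)-p\tau(z)\in p\Z_p[[z]]$.
\end{propo}

\begin{proof}
Suppose that, for all these pairs, all the $D_{y,f}$ are $p$-integral modulo
$z^N$. This is true for $N=1$. If $\Delta'(y_a)=0$, then $y_a$ is smaller than
all the parameters of $\m'$, so $D'_{y_a,1}=0$. As $f_a\in\Z_p+p\cA$, the
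series $D'_{y_a,f_a}$ is then divisible by $p$ modulo $z^N$. Hence the right
side of \eqref{recD} is $p$-integral modulo $z^{pN}$.

Taking $(y,f)=(0,1)$ shows that $\phi$ is $p$-integral modulo $z^{pN}$. By
\eqref{recD} again, so is every $D_{y,f}$. By induction, $\phi\in\Z_p[[z]]$.
\end{proof}

\subsection{Proof of Theorem \ref{exc}}

Here $\m=\m'$ consists of $k$ copies of
$(\frac14,\frac12,\frac12,\frac34;\frac13,\frac23,1,1)$, and the rescaling
constant $C$ is a $p$-adic unit. The function $\Delta$ vanishes on
$Z:=[0,\frac14)\cup[\frac13,\frac12)$, and is at least $k\ge2$ on the rest of
$[0,1)$. Since $p(p-1)\mid k$, every $U_{a,y}$ lies in $1+p^2\cA$.

The fractional parts of $p/4$, $p/3$ and $p/2$ are at least $\frac12$. So, for
$y\in Z$, the points $y_a$ and $a/p$ are either in the same component of $Z$
or both outside $Z$. By \eqref{recF}, $F_{y,1}\equiv F\pmod p$ for $y\in Z$.

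Suppose that, modulo $z^N$, all the $D_{y,f}$ are $p$-integral and $D_{y,1}$
is divisible by $p$ for $y\in Z$. This is true for $N=1$ because $p\mid k$. As
in the previous proof, $\phi$ and all the $D_{y,f}$ are $p$-integral modulo
$z^{pN}$. Moreover, for $y\in Z$, \eqref{recD} gives
\[
D_{y,1}+\phi F_{y,1}\equiv\sum_{a/p\in Z}z^ap^{-1}D_{a/p,1}(z^p)\pmod{(p,z^{pN})}.
\]
The right side does not depend on $y$. Comparing with $y=0$ gives
$D_{y,1}\equiv0\pmod{(p,z^{pN})}$, which completes the induction. Thus
$\phi\in\Z_p[[z]]$, and \eqref{DD} applies.\qed

\section{Identities implied by $p$-integrality}\label{sec3}

Fix $d$ and an infinite set $\cP$ of primes lying in one invertible class
modulo $d$. The map $\gamma\mapsto\gamma'$ is the same for all $p\in\cP$. Call
a pair \emph{$\cP$-integral} if it is nonempty, its parameters lie in
$\frac1d\Z$, and $q$ is $p$-integral for every $p\in\cP$. Below, $p\in\cP$ is
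large in terms of the pair and of a fixed integer $k$. Two fixed rational
numbers that are congruent modulo all such $p$ are equal.

\subsection{The first identity}\label{first}

Following Christol \cite{Ch}, list the distinct parameters as
$\gamma_1,\dots,\gamma_\nu$, by increasing $\gamma'$ and, for equal $\gamma'$,
by decreasing $\gamma$. For large $p$, the integers $n_i:=p\gamma_i'-\gamma_i$
satisfy $0\le n_1<\dots<n_\nu\le p-1$. Put $n_0:=-1$ and $n_{\nu+1}:=p-1$. For
$0\le j\le\nu$, set
\[
J_j:=\{a\in\Z:n_j<a\le n_{j+1}\},\qquad
w_j:=\sum_{i\le j}m_{\gamma_i},\qquad
\lambda_j:=\sum_{i\le j}\frac{m_{\gamma_i}}{\gamma_i'} .
\]
Only $J_\nu$ can be empty, and this happens exactly when $\gamma_\nu=1$. We
have $v_p(Q(a))=w_j$ for $a\in J_j$. Let $w$ be the least $w_j$ with
$J_j\ne\emptyset$. Let $\m^{[j]}$ be the pair obtained by replacing $\gamma_i$
with $\gamma_i'+1$ for $i\le j$, and with $\gamma_i'$ for $i>j$.

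\begin{lemma}\label{I}
A $\cP$-integral pair $\m$ is balanced. If $J_j\ne\emptyset$ and $w_j=w$, then
$\lambda_j=0$ and $q_{\m^{[j]}}=q_\m$.
\end{lemma}

\begin{proof}
Put $\sigma:=\sum m_\gamma$, and let $Q_j,h_j$ be attached to $\m^{[j]}$.
Separate the factors divisible by $p$ and apply Wilson's theorem to the
others. For every $j$ and every $a\in J_j$, this gives
\[
Q(a+kp)\in(-p)^{\sigma k}Q(a)Q_j(k)(1+p\Z_p),\qquad
p\,h(a+kp)\equiv\lambda_j+h_j(k)\pmod p .
\]
By \eqref{DD}, $\tau_\ell\in\Z_p$ if $p\nmid\ell$, and
$p\tau_{\ell p}\equiv\tau_\ell\pmod p$. The coefficient of $z^{a+kp}$ in
$pG=p\tau F$ therefore gives
\[
Q(a+kp)\,p\,h(a+kp)\equiv\sum_{\ell=1}^k\tau_\ell\,Q(a+(k-\ell)p)
\pmod{p^{1+w+\min(0,\sigma k)}\Z_p}.
\]
Take $a\in J_j$ with $w_j=w$. The case $k=0$ gives $\lambda_j=0$.

If $\sigma>0$, division by $Q(a)$ gives $\tau_k=0$ for all $k\ge1$, which is
impossible. If $\sigma<0$, division by $Q(a+kp)$ gives $h_j(k)=0$ for all $k$.
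Then $\m^{[j]}$ is empty, although its multiplicities have sum $\sigma$. Hence
$\sigma=0$, and division by $Q(a)$ gives
$Q_j(k)h_j(k)=\sum_{\ell=1}^k\tau_\ell Q_j(k-\ell)$ for all $k$. This is the
required identity.
\end{proof}

We write $\m^*:=\m^{[j]}$ for the least $j$ with $w_j=w$. This pair has the
same $q$ as $\m$, so it is again $\cP$-integral. It is congruent to $\m'$, and
it is irreducible if $\m$ is. Its parameters lie in an interval $[x,x+1]$ with
$0\le x\le1$: take $x=\gamma_j'$, or $x=0$ if $j=0$.

\begin{lemma}\label{w0}
If $\m$ is $\cP$-integral and $w=0$, then $\m^*=\m'$ is a Landau pair.
\end{lemma}

\begin{proof}
This is the positivity argument of \cite{De}. Let $0<y<1$, and let $j$ be the
number of $i$ with $\gamma_i'\le y$. Then $J_j\ne\emptyset$, so
$\Delta'(y)=w_j\ge0$. If $\Delta'(y)=0$, Lemma \ref{I} and partial summation
give
\[
0=\lambda_j=\int_0^y\Delta'(u)\,\frac{du}{u^2}.
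\]
Hence $\Delta'$ vanishes on $[0,y]$, and $\m'$ has no parameter $\le y$.
\end{proof}

\subsection{The second identity}

\begin{lemma}\label{II}
Let $\m$ be $\cP$-integral, with parameters in $[x,x+1]$, where $0\le x\le1$.
Assume that $w<0$, and let $j$ be the least index with $w_j=w$.
\begin{itemize}
\item[$(i)$] If $\gamma_j-1$ is not a parameter, then $\gamma_j\notin\Z$, and
$\m+(1-\gamma_j)$ is a pair with the same $q$ as $\m$.
\item[$(ii)$] Otherwise $x>0$, $\gamma_j=x+1$ and $m_x=1$. Let $\m^\flat$ be
obtained from $\m-x$ by replacing the entry $0$ with $1$. Then
\begin{equation}\label{flat}
\tau=c\sum_{k\ge1}Q^\flat(k)\frac{z^k}k\qquad\text{for some }c\in\Q^\times.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Since $w_0=w_\nu=0$, we have $0<j<\nu$. Put $\rho:=1-\gamma_j$ and
$n:=n_j+1=p\gamma_j'+\rho$. Then $n<p$, and $v_p(Q(i))>v_p(Q(n))$ for $i<n$.
The coefficient of $z^n$ in $G=\tau F$ shows that $h(n)\in p\Z_p$.

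Consider the rational function $Y_k(s):=\prod(\gamma+s)_k^{m_\gamma}$ and its
derivative $\dot Y_k$. We have
\[
Y_k(n)=Q(n+k)/Q(n),\qquad \dot Y_k(n)=Y_k(n)\big(h(n+k)-h(n)\big).
\]
In case $(i)$, no parameter lies in $\gamma_j-\Z_{\ge1}$. As $j<\nu$, this
implies $\gamma_j\notin\Z$. In case $(ii)$, necessarily $\gamma_j=x+1$ and
$\gamma_{j+1}=x>0$, and $m_x=w_{j+1}-w_j>0$. In both cases $Y_k$ has no pole
at $\rho$.

Divide the coefficient of $z^{n+k}$ in $G=\tau F$ by $Q(n)$. Since
$n\equiv\rho\pmod p$, we get, for $k\ge1$,
\begin{equation}\label{Y}
\dot Y_k(\rho)\equiv\sum_{\ell=1}^k\tau_\ell Y_{k-\ell}(\rho)+\delta_k\pmod p .
\end{equation}
Here $\delta_k$ is the contribution of $\tau_p\in p^{-1}\Z_p$. It is absent if
$\gamma_j\notin\Z$, because then $n+k<p$. In case $(i)$, $Y_k(\rho)$ and
$\dot Y_k(\rho)$ are the coefficients of $F_{\m+\rho}$ and $G_{\m+\rho}$, so
the assertion follows.

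In case $(ii)$, $Y_k(\rho)=0$ for $k\ge1$, so the sum in \eqref{Y} is
$\tau_k$. Also $\dot Y_k(\rho)$ equals $0$ if $m_x\ge2$, and $Q^\flat(k)/k$ if
$m_x=1$. The term $\delta_k$ occurs only for $x=1$. Then $n=p-1$,
$v_p(Q(n))=-m_x$ and $\delta_k=\tau_pQ(k-1)/Q(n)$. This is divisible by $p$ if
$m_x\ge2$. If $m_x=1$, it is $Q^\flat(k)/k$ times an element of $\Z_p$
independent of $k$, because $Q(k-1)=Q^\flat(k)/(kQ^\flat(1))$.

As $\tau\ne0$, we must have $m_x=1$, and then
$\tau_k\equiv c_pQ^\flat(k)/k\pmod p$ with $c_p\in\Z_p$ independent of $k$.
The case $k=1$ gives $c_p\equiv\tau_1/Q^\flat(1)$, and \eqref{flat} follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{list}}\label{sec4}

\subsection{Preparatory lemmas}

The proofs of the following five lemmas are postponed to Section \ref{sec5}.

\begin{lemma}\label{GB}
Let $a,b,a_1,b_1\in(0,1]$. Then
\[
q_{\Ba(a,b)}\big(4X(1-X)\big)=4\,q_{\Ga(a,b)}(X).
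\]
Moreover, $q_{\Ga(a_1,b_1)}=q_{\Ga(a,b)}$ if and only if $\{a_1,b_1\}$ is
$\{a,b\}$ or $\{1-a,1-b\}$.
\end{lemma}

\begin{lemma}\label{rigid}
Two Landau pairs with the same length, the same multiplicity of the parameter
$1$ and the same $q$ are equal, unless both are Gauss pairs.
\end{lemma}

\begin{lemma}\label{shift}
Let $\m$ be a Landau pair and let $x\in(0,1)$ be rational. If
$q_{\m+x}=q_\m$, then $\m+x$ is a Bailey pair.
\end{lemma}

\begin{lemma}\label{degen}
In case $(ii)$ of Lemma \ref{II}, we have $\m=\Ba(1,x)$.
\end{lemma}

\begin{lemma}\label{contig}
Let $\n$ be a Landau pair or a Bailey pair. Let $\m$ be congruent to $\n$,
with $q_\m=q_\n$. Then $F_\m/F_\n$ is a polynomial. If $\m$ and $\n$ are
irreducible, then $\m=\n$.
\end{lemma}

We also need two observations on Bailey pairs. First, if $k$ is prime to the
(even) common denominator of $\Ba(a,b)$, then $\langle k\Ba(a,b)\rangle$ is
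congruent to $\Ba(\langle ka\rangle,\langle kb\rangle)$. Second, let
$a,b<1<a+b$ and $c:=a+b-1$. Then $c<a,b$, so
\begin{equation}\label{neg}
\langle\Ba(a,b)\rangle=\big(a,b,\tfrac c2,\tfrac{c+1}2;c,c,1,1\big)
\quad\text{satisfies}\quad\Delta(c)=-1 .
\end{equation}
Consequently, a Landau pair congruent to some $\Ba(a,b)$ with $a,b<1$ is equal
to it, and $a+b\le1$.

\subsection{The condition of Theorem \ref{main} is sufficient}

Assume $(ii)$, with $p>\max(d,3)$. Then $q_\m=q_\n$. For large $n$,
$Q_\m(n)/Q_\n(n)$ is a rational function of $n$, so $\m$ and $\n$ are
congruent. In an admissible pair, the multiplicities on the class of a
non-integral parameter never have sum zero. Hence the parameters of $\n$ lie
in $\frac1d\Z$.

In case (A) we have $\n'=\n$. In case (B), Lemma \ref{GB} allows us to assume
that $\n=\Ga(a,b)$. If $a=b=1$ there is nothing to prove. Otherwise
$\n,\n',\dots$ are Landau pairs, and $\tau_{\n'}=\tau_\n$ by the same lemma.
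In both cases, Proposition \ref{Dwork} and \eqref{DD} give $(i)$. Clearly
$(iii)$ implies $(ii)$.

\subsection{The condition of Theorem \ref{main} is necessary}

We keep the notation of Section \ref{sec3}.

\begin{propo}\label{succ}
If $\m$ is $\cP$-integral with parameters in $[x,x+1]$, where $0\le x\le1$,
then $\m^*$ is a Landau pair or a Bailey pair.
\end{propo}

\begin{proof}
By Lemma \ref{w0}, we may assume that $w<0$ and apply Lemma \ref{II}.

In case $(i)$, the pair $\widetilde\m:=\m+(1-\gamma_j)$ is $\cP$-integral.
Listed as in Section \ref{first}, its parameters are the translates of
$\gamma_{j+1},\dots,\gamma_\nu,\gamma_1,\dots,\gamma_j$. The partial sums of
their multiplicities are the numbers $w_i-w_j\ge0$. By Lemma \ref{w0},
$\widetilde\m'$ is a Landau pair with the same $q$ as $\m$. By construction,
$\m^*=\widetilde\m'+\gamma_j'$ with $0<\gamma_j'<1$. Lemma \ref{shift} shows
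that $\m^*$ is a Bailey pair.

In case $(ii)$, $\m=\Ba(1,x)$ by Lemma \ref{degen}. The pairs $\m^*$ and
$\Ba(1,x')$ are congruent, and their parameters lie in $[x',x'+1]$. Both have
multiplicity $1$ at $x'$ and $-2$ at $x'+1$. So they are equal.
\end{proof}

\begin{propo}\label{adm}
Let $\n$ be $\cP$-integral and let $p\in\cP$. If $\n$ is a Gauss pair or a
Bailey pair, it satisfies \textup{(B)}. If it is any other Landau pair, it
satisfies \textup{(A)}.
\end{propo}

\begin{proof}
Let $\n$ be $\Ga(a,b)$ or $\Ba(a,b)$; we may assume that $(a,b)\ne(1,1)$. By
Lemma \ref{GB}, $\Ga(a,b)$ is $\cP$-integral. It has $w=0$, so
$q_{\Ga(a',b')}=q_{\Ga(a,b)}$ by Lemma \ref{I}. Lemma \ref{GB} now gives (B).

Let $\n$ be another Landau pair. Suppose that $\n^*=\Ba(a,b)$. Then $a,b<1$ by
irreducibility, and $\n$ is congruent to
$\Ba(\langle pa\rangle,\langle pb\rangle)$. By \eqref{neg}, $\n$ is a Bailey
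pair, a contradiction. By Proposition \ref{succ}, $\n^*$ is therefore a Landau
pair, and so it equals $\n'$. Lemma \ref{rigid} gives $\n'=\n$.
\end{proof}

Now let $\m$ be any nonempty pair. Sort the primes at which $q_\m$ is integral
into classes modulo $d$, and discard the finite classes. Let $\cP$ be one of
the remaining classes. Apply the operation $*$ to $\m$ exactly $2\varphi(d)$
times. The resulting pair $\n$ is congruent to $\m$, has the same $q$, and is
irreducible if $\m$ is. By Proposition \ref{succ}, it is a Landau pair or a
Bailey pair. By Proposition \ref{adm}, it is $p$-admissible for $p\in\cP$.
Lemma \ref{contig} gives $(ii)$, and also $(iii)$ when $\m$ is
irreducible.\qed

\subsection{Proof of Theorem \ref{list}}

At every prime, $F$ and $G$ have a positive $p$-adic radius of convergence,
and hence so does $q$. Thus $q$ is $N$-integral if and only if it is
$p$-integral for almost all $p$. By Theorem \ref{main} and Proposition
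\ref{adm}, this means that either (A) holds for all invertible classes modulo
$d$, or (B) holds for all of them.

The first possibility is case $(i)$. In the second, the denominators $D$ of
$a$ and $b$ satisfy $\varphi(D)\le4$. Inspection of these finitely many
couples gives $\mathcal E$, together with couples for which $\m$ is a
factorial Landau pair. This is the list of \cite{R1} and \cite[Table 1]{MS}.

In case $(iii)$ we have $a+b\ne1$. So, for one of the classes
$p\equiv\pm1\pmod d$, the pair $\m'$ has the form \eqref{neg}. Then $w<0$, and
every large prime of that class occurs in the denominators of $F$.\qed

\section{Hypergeometric results}\label{sec5}

\subsection{Proof of Lemma \ref{GB}}

For any pair, $F_{\m+\eps}=F+\eps G+O(\eps^2)$. Also
$(u+\eps)_n^2\equiv(u)_n(u+2\eps)_n\pmod{\eps^2}$. In particular,
\[
F_{\Ga(a,b)+\eps}(X)\equiv{}_2F_1(a+\eps,b+\eps;1+2\eps;X)\pmod{\eps^2}.
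\]
Bailey's product formula \cite{Ba} states that, if $c+\tilde c=a+b+1$, then
\[
{}_2F_1(a,b;c;X)\,{}_2F_1(a,b;\tilde c;X)
={}_4F_3\big(a,b,\tfrac{a+b}2,\tfrac{a+b+1}2;\,a+b,c,\tilde c;\,4X(1-X)\big).
\]
Apply it to $(a+\eps,b+\eps)$, with $c=1+2\eps$ and $\tilde c=a+b$. Writing
$\Psi_\eps:={}_2F_1(a+\eps,b+\eps;a+b;X)$, we obtain
\begin{equation}\label{prod}
F_{\Ba(a,b)+\eps}\big(4X(1-X)\big)\equiv F_{\Ga(a,b)+\eps}(X)\,\Psi_\eps\pmod{\eps^2}.
\end{equation}
Euler's transformation gives $\Psi_\eps=(1-X)^{-2\eps}\Psi_{-\eps}$. So
$\partial_\eps\log\Psi_\eps=-\log(1-X)$ at $\eps=0$, and
\[
\tau_{\Ba(a,b)}\big(4X(1-X)\big)=\tau_{\Ga(a,b)}(X)-\log(1-X).
\]
This is the first assertion.

Euler's transformation also gives
\[
{}_2F_1(a+\eps,b+\eps;1+2\eps;X)
=(1-X)^{1-a-b}\,{}_2F_1(1-a+\eps,1-b+\eps;1+2\eps;X),
\]
whence $q_{\Ga(a,b)}=q_{\Ga(1-a,1-b)}$. Conversely, $\log q_{\Ga(a,b)}$ is a
quotient of two solutions of Gauss's equation. Its Schwarzian derivative
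determines the squared exponent differences $(1-a-b)^2$ and $(a-b)^2$.\qed

\subsection{Monodromy}\label{mono}

Let $\m$ be balanced of length $r$. Put $\theta:=z\,d/dz$,
$e(x):=e^{2\pi ix}$, and
\[
L:=\prod_j(\theta+\beta_j-1)-z\prod_i(\theta+\alpha_i),\qquad
\cQ(s):=\prod_\gamma\left(\frac{\Gamma(s+\gamma)}{\Gamma(\gamma)}\right)^{m_\gamma}.
\]
For real $x$ such that $\cQ$ has no pole in $x+\N$, set
\[
\cF_x:=\sum_{n\ge0}\cQ(n+x)z^{n+x},\qquad \cG_x:=\partial_x\cF_x .
\]
Then $\cF_0=F$ and $\cG_0=F\cdot(\log q+\kappa)$, where
$\kappa:=\frac{d\cQ}{ds}(0)$. More generally, $\cG_x/\cF_x-\log q_{\m+x}$ is
constant whenever $\m+x$ is a pair. We have
\begin{equation}\label{L}
L\cF_x=\cQ(x)\,z^x\prod_j(x+\beta_j-1).
\end{equation}
So these functions solve Fuchsian equations, and they continue analytically
along all paths in $\C\setminus\{0,1\}$. Let $T_0$ and $T_1$ denote
continuation along the standard positive loops around $0$ and $1$, based in
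$(0,1)$. Put $v:=(T_1-1)F$.

\begin{lemma}\label{var}
For all $x$ as above, $T_1\cG_x=\cG_x$ and $T_1\cF_x=\cF_x+v$.
\end{lemma}

\begin{proof}
Take a large real $s_0$, congruent to neither $0$ nor $x$ modulo $\Z$. The
function $\cQ$ is holomorphic and of polynomial growth for $\Re s\ge s_0$. Let
$0<z<1$. By the residue theorem, and up to finitely many terms of their
series, $\cF_x-\cF_0$ and $\cG_x$ are equal to
\[
-\frac1{2\pi i}\int_{\Re s=s_0}\cQ(s)z^sK(s)\,ds,
\]
with $K=\pi\cot\pi(s-x)-\pi\cot\pi s$ and $K=\pi^2/\sin^2\pi(s-x)$
respectively. Both kernels are $O(e^{-2\pi|\Im s|})$. So both integrals are
holomorphic near $z=1$.
\end{proof}

Assume now that $\m$ is also nonempty and irreducible, and let $V$ be the
space of solutions of $L$. We use the following standard facts
\cite[\S\S2--3]{BH}. The monodromy representation $V$ is irreducible. The
eigenvalues of $T_0$ on $V$ are the $e(-\beta_j)$, and those of $T_0T_1$ are
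the $e(-\alpha_i)$. On the solutions of any balanced hypergeometric operator,
$T_1-1$ has rank at most $1$.

Since $LF$ is constant, $v\in V$. If $v$ were zero, $F$ would be rational with
its only finite pole at $1$. Then $Q(n)$ would be a polynomial for large $n$,
and $\m$ would be congruent to the empty pair. So $v\ne0$. The rank bound for
the hypergeometric operator $\theta L$ gives $(T_1-1)V\subset\C v$. By
irreducibility,
\begin{equation}\label{span}
V=\sum_{k\ge0}\C\,T_0^kv .
\end{equation}

\subsection{Proof of Lemma \ref{shift}}

The hypothesis says that, for some constant $\eta$,
\begin{equation}\label{quad}
\cG_x\cF_0-\cG_0\cF_x-\eta\,\cF_0\cF_x=0 .
\end{equation}
Apply $T_1-1$, use Lemma \ref{var}, and divide by $v$. This gives the linear
relation
\begin{equation}\label{lin}
\cG_x-\cG_0=\eta\,(\cF_0+\cF_x+v).
\end{equation}
As $x\notin\Z$, the functions $\cF_0,\cG_0,\cF_x,\cG_x$ are linearly
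independent. Hence $\eta\ne0$. On their span, $T_0$ has two Jordan blocks of
size $2$, with eigenvalues $1$ and $e(x)$. By \eqref{lin} and \eqref{span},
these four functions form a basis of $V$. Therefore $r=4$ and
$\boldsymbol\beta=(1,1,1-x,1-x)$. Relation \eqref{lin} also gives $T_1v=-v$,
so $\det T_1=-1$.

View the left side of \eqref{quad} as an element $\xi$ of $\mathrm{Sym}^2V$.
It is nondegenerate. We have $T_0\xi=e(x)\xi$, and $T_1\xi=\xi$ by
\eqref{lin}. Thus $e(-x/2)T_0T_1$ is orthogonal with determinant $-1$, and its
eigenvalues have the form $1,-1,\mu,\mu^{-1}$. Modulo $\Z$, it follows that
\[
\boldsymbol\alpha\equiv\big(-\tfrac x2,\tfrac{1-x}2,a,b\big),
\qquad a+b\equiv-x,
\]
where $a,b\in(0,1)$ are entries of $\boldsymbol\alpha$. So $\m$ is congruent
to $\Ba(a,b)$. By \eqref{neg}, $\m=\Ba(a,b)$ and $a+b=1-x$. Finally,
$\m+x=\Ba(1-a,1-b)$.\qed

\subsection{Proof of Lemma \ref{degen}}

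The pair $\m^\flat$ is balanced with parameters in $(0,1]$, hence irreducible.
We have $\cQ(s)=C\cQ^\flat(s+x)/(s+x)$ with $C\ne0$. For $y\in\{x,1\}$, put
\[
E_y:=\sum_{n\ge0}\frac{\cQ^\flat(n+y)}{n+y}z^{n+y}=C^{-1}z^x\cF_{y-x}.
\]
By \eqref{flat}, $\tau=cE_1$. By Lemma \ref{var}, $u:=(T_1-1)E_1$ is also
equal to $(T_1-1)E_x$. By the same lemma, $T_1$ fixes
$C^{-1}z^x\cG_0=E_x\cdot(\log z+\kappa+cE_1)$. Hence
\begin{equation}\label{u}
u\cdot\big(\log z+\kappa+c(E_1+E_x+u)\big)=0 .
\end{equation}
If $\m^\flat$ were empty, $E_1=-\log(1-z)$ and $u$ would be a nonzero
constant. Then \eqref{u} would fail as $z\to1^-$. So $\m^\flat$ is nonempty,
and $\theta u=v^\flat\ne0$. The second factor of \eqref{u} therefore vanishes.
Applying $\theta$ to it gives
\[
v^\flat=-(y_0+y_1),\qquad\text{where}\quad
y_0:=F^\flat-1+c^{-1},\quad y_1:=\cF^\flat_x .
\]
By Lemma \ref{var}, $T_1y_0=-y_1$ and $T_1y_1=-y_0$. Also $T_0y_0=y_0$ and
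$T_0y_1=e(x)y_1$.

If $x<1$, then \eqref{span} shows that $(y_0,y_1)$ is a basis of $V^\flat$.
The eigenvalues of $T_0T_1$ are $\pm e(x/2)$, so
$\m^\flat=(\frac{1-x}2,1-\frac x2;1-x,1)$. If $x=1$, then
$V^\flat=\C v^\flat$ with $T_0=1$ and $T_1=-1$, so $\m^\flat=(\frac12;1)$. In
both cases $\m=\Ba(1,x)$.\qed

\subsection{Proof of Lemma \ref{rigid}}

Denote the two pairs by $\m$ and $\widehat\m$. Put $\ell:=F\log q$ and
$W:=V+\C\ell$, and define $\widehat\ell$ and $\widehat W$ likewise. By
\eqref{L}, $F\in V$ and $L\ell$ is constant. This constant is nonzero exactly
when $m_1=-1$.

Let $H$ be the Zariski closure of the monodromy group in
$GL(W)\times GL(\widehat W)$. Let $K\subset W\otimes\widehat W$ be the kernel
of the multiplication of functions. The space $K$ is stable under $H$, and it
contains no tensor of rank $1$. It contains the tensor
$\xi:=F\otimes\widehat\ell-\ell\otimes\widehat F$, of rank $2$.

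\medskip
$\bullet$ \emph{Case $1$: $m_1=-1$.}
The eigenvalue $1$ of $T_0$ on $V$ is simple, whereas
$T_0\ell=\ell+2\pi iF$. So $V$ has no stable complement in $W$. The unipotent
radical of $H$ therefore acts nontrivially on $W$. It acts trivially on $V$,
on $\widehat V$ and on the two quotients. Choose an element of it that sends
$(\ell,\widehat\ell)$ to $(\ell+y,\widehat\ell+\widehat y)$, with
$0\ne y\in V$ and $\widehat y\in\widehat V$.

Conjugate this element by a monodromy transformation $T$, and apply the result
to $\xi$. We get $F\cdot T\widehat y=\widehat F\cdot Ty$ for every $T$. Hence
$\widehat F/F$ is invariant under monodromy, and multiplication by it is an
isomorphism of representations $V\to\widehat V$. The two pairs are then
congruent, hence equal.

\medskip
$\bullet$ \emph{Case $2$: $m_1\le-2$.}
Here $W=V$. If $r=2$, both pairs are Gauss pairs. Assume that $r\ge3$. We use
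Goursat's lemma, following the approach of Roques \cite{R2} for
$\boldsymbol\beta=(1,\dots,1)$.

View the function $\Delta|_{[0,1)}$ of a Landau pair on $\mathbb R/\Z$. It
attains its minimum on a single arc, which starts at $0$. Therefore
\begin{equation}\label{arc}
\text{if $\m+x$ is congruent to a Landau pair, then $x\in\Z$.}
\end{equation}
In particular, $L$ is not Kummer induced. It is neither Belyi induced nor of
finite monodromy, since $T_0$ is not semisimple. The determinant of its
monodromy has finite order. By the classification of Beukers and Heckman
\cite{BH}, in the form of \cite[Theorem 3.5.8]{Ka}, the image of $H$ in
$GL(V)$ has Lie algebra $\mathfrak g=\mathfrak{sl}_r$, $\mathfrak{sp}_r$ or
$\mathfrak{so}_r$, in its standard representation. The same holds for
$\widehat{\mathfrak g}$. In the orthogonal case, $T_1\ne1$ is a similitude
that fixes a hyperplane pointwise, so it is an orthogonal reflection.

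Let $\mathfrak h$ be the Lie algebra of $H$. The kernel of
$\mathfrak h\to\widehat{\mathfrak g}$ is an ideal of $\mathfrak g$ stable
under $T_1$. It is $0$ or $\mathfrak g$, even for $\mathfrak{so}_4$, whose two
factors are exchanged by a reflection. If it were $\mathfrak g$, then $K$ would
be stable under $\mathrm{End}(V)\otimes1$ and would contain a tensor of rank
$1$. By symmetry, $\mathfrak g\simeq\mathfrak h\simeq\widehat{\mathfrak g}$.
For $r\ge3$ the three possible algebras have different dimensions. So
$\widehat V$ is the twist of $V$ by an automorphism of $\mathfrak g$. It is
thus $V$, or $V^\vee$ for $\mathfrak{sl}_r$, or a half-spin representation for
$\mathfrak{so}_8$.

In the second case, $\xi$ is a non-scalar element of $\mathrm{End}(V)$. Then
$K$ contains $\mathfrak{sl}_r$, and hence a tensor of rank $1$, which is
impossible. The third case is also impossible: $T_1$ preserves the class of
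$\widehat V$, but a reflection exchanges the half-spin representations.

By Schur's lemma, $\widehat V\simeq V\otimes\chi$ for a character $\chi$ of
$H$. The eigenvalue $1$ of $T_1$ has multiplicity greater than $r/2$ on both
$V$ and $\widehat V$, so $\chi(T_1)=1$. Hence $\widehat\m$ is congruent to a
translate of $\m$, and \eqref{arc} gives $\widehat\m=\m$.\qed

\subsection{Proof of Lemma \ref{contig}}

In this proof, $\cG_\m$ and $\cG_\n$ denote the functions $\cG_0$ of the two
pairs. The quotient $\cQ_\m/\cQ_\n$ belongs to $\Q(s)$, so
$\eta:=\kappa_\m-\kappa_\n$ is rational. Until Step 4, we assume that
$\n\ne\Ba(1,1)$. The smallest parameter of $\n$ then lies in $(0,1)$ and has
positive multiplicity.

\medskip
$\bullet$ \emph{Step $1$: $\eta=0$.}
Consider either pair, and let $0<t<1$. The functions $F(-t)$ and
$F(-t)(\log t+\tau(-t)+\kappa)$ are the sums of the residues, at $s\in\N$, of
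\[
\cQ(s)\,t^s\frac{\pi}{\sin\pi s}\qquad\text{and}\qquad
\cQ(s)\,t^s\frac{\pi}{\sin\pi s}\,\pi\cot\pi s .
\]
The corresponding Barnes integrals continue them to all $t>0$. Moving the
contour to the left gives their expansions as $t\to+\infty$, in terms of the
other poles.

Let $s_1\in\Q$ be the largest pole of $\cQ(s)/\sin^2\pi s$ outside $\N$. It
exists because the pair is balanced: either the multiplicities on $\Z$ have a
nonnegative sum, or those on another class have a positive sum. Comparing
leading terms, we find that $\log t+\tau(-t)+\kappa$ tends to
$\pi\cot\pi s_1$ if $s_1\notin\Z$, and to infinity if $s_1\in\Z$.

For $\n$ we have $-1<s_1<0$, so the limit is finite. As $\tau_\m=\tau_\n$, it
is finite for $\m$ too. Subtracting the two limits gives
$\eta\in\pi\overline\Q$. Since $\pi$ is transcendental, $\eta=0$.

\medskip
$\bullet$ \emph{Step $2$: $P:=F_\m/F_\n$ is a polynomial.}
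By Step 1, $P=\cG_\m/\cG_\n$. So $P$ is fixed by both $T_0$ and $T_1$. Being a
single-valued quotient of solutions of Fuchsian equations, it is rational.
Clearly $P(0)=1$.

The parameters of $\n$ are positive, and $\Delta_\n\ge0$ on $\mathbb R$.
Hence, for $s\ge0$,
\[
\frac{d}{ds}\log\cQ_\n(s)
=-\int_0^\infty\Delta_\n(u)\sum_{k\ge0}\frac{du}{(s+u+k)^2}<0 .
\]
So every term of the series
$\cG_\n=\sum_n\big(\frac{d\cQ_\n}{ds}(n)+Q_\n(n)\log z\big)z^n$ is negative on
$(0,1)$, and $\cG_\n(1)\le\kappa_\n<0$. By the proof of Lemma \ref{var}, both
$\cG_\m$ and $\cG_\n$ are holomorphic at $1$. Thus $P$ has no pole at $1$.

Let $z_0\notin\{0,1\}$. If $y$ is a linear combination of continuations of
$F_\n$, then $Py$ is holomorphic at $z_0$. It suffices to find such a $y$ with
$y(z_0)\ne0$. If $\n$ is irreducible, every $y\in V_\n$ is available by
\eqref{span}, and $z_0$ is an ordinary point. Otherwise $\n=\Ba(1,b)$ with
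$b<1$. With $z=4X(1-X)$, formula \eqref{prod} gives
\[
F_\n=b\,(z/4)^{-b}\int_0^X\frac{u^{b-1}}{1-u}\,du .
\]
Letting $X$ turn around $1$ shows that we may take $y=z^{-b}$.

\medskip
$\bullet$ \emph{Step $3$: the irreducible case.}
The two pairs then have the same length $r$. We have $v_\m=Pv_\n$, so
$V_\m=PV_\n$ by \eqref{span}. Thus $P$ cannot vanish at an ordinary point, and
$P=(1-z)^k$ with $k\ge0$. Comparing the exponents at $0$ and $\infty$ gives
$\boldsymbol\beta_\m=\boldsymbol\beta_\n$ and
$\boldsymbol\alpha_\m=\boldsymbol\alpha_\n-k$.

If $r=1$, then $k=0$, because the pair $(a;1)$ has $\tau_1=1-a$. If $r\ge2$,
then $0$ is an exponent of $L_\m$ at $1$, so $-k$ is an exponent of $L_\n$ at
$1$. The latter exponents are $0,\dots,r-2$ and
\[
\sum\beta_j-\sum\alpha_i-1=\int_0^\infty\Delta_\n(u)\,du-1>-1 .
\]
Hence $k=0$ again, and $\m=\n$.

\medskip
$\bullet$ \emph{Step $4$: $\n=\Ba(1,1)=(1,\frac32;2,2)$.}
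With $z=4X(1-X)$, we have $q_\n=4X$, $F_\n=-4z^{-1}\log(1-X)$ and
$\kappa_\n=-\log4$. Consider
\[
g:=\frac{F_\m}{\log(1-X)+\eta}
=\frac{\cG_\m}{(\log X+\eta)(\log(1-X)+\eta)} .
\]
It is fixed by $T_0$, and also by $T_1$, which exchanges $X$ and $1-X$. It is
holomorphic at $z=1$, since $\eta\ne\log2$. Letting $X$ turn around $1$ shows
that $2\pi ig$ is a difference of two continuations of $F_\m$. So $L_\m g=0$,
and $g$ is a Laurent polynomial.

The largest exponent of $g$ is of the form $-\alpha_i$. It is therefore at
most $-1$, because $\alpha_i\notin\Z_{\le0}$. Now $F_\m(0)=1$ forces $\eta=0$
and $g=-4/z$. Hence $F_\m=F_\n$.\qed

\end{document}
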